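\documentclass{amsart}

\usepackage{amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\bo}{\beta_1^{(2)}}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Weak normality and the universal cocycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short algebraic proof of the theorem of Peterson and Thom on the first $\ell^2$-Betti number of a group with a $wq$-normal or $ws$-normal subgroup. The argument is a count of generators for one module, and needs only the basic properties of L\"uck's dimension function. It uses no ergodic theory, measured groupoids or affiliated operators. The same count covers subgroups which merely contain a $ws$-normal subgroup, and this answers a question of Hillman.
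\end{abstract}

\maketitle

\section{Introduction} \label{intro}

All groups in this article are countable and discrete. By a \emph{cocycle} of a group $G$ with values in a $G$-module $E$ we mean a map $c\colon G \to E$ with
$$c(gh) = c(g) + g\,c(h).$$
A subgroup $H \subset G$ is \emph{$s$-normal} if $H \cap gHg^{-1}$ is infinite for every $g \in G$, and \emph{$q$-normal} if this holds for all $g$ in some generating set. Transfinite iteration leads to \emph{$ws$-normal} and \emph{$wq$-normal} subgroups, see Section \ref{normality}. Our aim is a simple proof of the main result of J.\ Peterson and A.\ Thom \cite[Theorems 5.6 and 5.12]{pt}, which relates these notions to the first $\ell^2$-Betti number $\bo$.

\begin{theorem*}[see Theorems \ref{main1} and \ref{main2}]
Let $H$ be an infinite subgroup of a countable group $G$.
\begin{enumerate}
\item If $H$ is $wq$-normal in $G$, then $\bo(G) \leq \bo(H)$.
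\item If $H$ is $ws$-normal and of infinite index in $G$, and $\bo(H)$ is finite, then $\bo(G)=0$.
\end{enumerate}
In (2) it suffices that $H$ contains an infinite $ws$-normal subgroup of $G$.
\end{theorem*}

The last sentence goes beyond \cite{pt} and requires no additional work. It confirms Hypothesis B of J.\ Hillman \cite{hillman}, see Corollary \ref{subnormal}.

\vspace{0.2cm}

The difficulty lies in (2). For normal subgroups this is a theorem of D.\ Gaboriau \cite[Th\'eor\`eme 6.8]{gab2}, proved with measured equivalence relations. Under extra hypotheses on $G/H$, other proofs were given by W.\ L\"uck \cite[Theorem 7.2]{lueck} and by M.\ Bourdon, F.\ Martin and A.\ Valette \cite{bmv}, who asked for a cohomological proof in general. P.\ S\'anchez-Peralta \cite{sp} found an algebraic proof for all normal subgroups. It depends on a crossed product by the quotient group, and he returns to groupoids when $H$ only contains a normal subgroup. In related directions, U.\ Bader, A.\ Furman and R.\ Sauer \cite{bfs} treat higher degrees for $s$-normal subgroups with vanishing $\ell^2$-Betti numbers, and an unpublished analogue of (2) for cost, due to A.\ Ioana, is reported in \cite{td}.

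The only earlier proof of (2) in full generality that we know of is the one in \cite{pt}. It lets $G$ act on $X=[0,1]^{G/H}$ and constructs subgroupoids of large finite index in $X \rtimes G$. It then transfers $s$-normality to groupoids by a recurrence argument and proves a groupoid version of (1). This relies on the cohomology and index theory of measured groupoids from \cite{st}, and on Gaboriau's theorem, in its form for non-free actions, that $G$ and $X \rtimes G$ have the same $\ell^2$-Betti numbers.

\vspace{0.2cm}

We need none of these steps. The universal cocycle $d$ of $G$ generates a module of dimension $1+\bo(G)$. We adjoin to the coefficients a projection $p$ of trace $1/n$ which commutes with $H$. Up to dimension zero, the module then turns out to be generated by the elements $p\,d(h)$, $h \in H$, and a sequence of elements $e_i\,d(g_i)$, where the $e_i$ are projections of total trace $1$. Counting gives
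$$1+\bo(G) \leq \frac{1+\bo(H)}{n} + 1,$$
and (2) follows.

Three ideas in this argument come from earlier work. The projection $p$ is an algebraic form of the $H$-invariant subsets of $X$ in \cite[Lemmas 6.1 and 6.2]{pt}. Lemma \ref{key} is the untwisting argument of S.\ Popa \cite{popa}, as used in \cite{pt}, with a projection inserted. In particular, our proof of the easy part (1) is essentially that of \cite{pt}. Finally, the choice of generators is modelled on the induction formula for cost \cite{gab1}. What we add is the direct count which replaces the passage to groupoids.

\vspace{0.2cm}

Section \ref{dimension} lists the five standard facts which we use without proof and introduces the universal cocycle. Both parts of the theorem are proved in Section \ref{results}. Section \ref{applications} contains the application to subnormal subgroups.

\section{Dimension, cocycles and Betti numbers} \label{dimension}

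Let $\Gamma$ be a group, and let $M=L\Gamma$ be its von Neumann algebra with canonical trace $\tau$. Modules are left modules. L\"uck's dimension function assigns to every $M$-module a number in $[0,\infty]$, and by definition $\beta_i^{(2)}(\Gamma) = \dim H_i(\Gamma;L\Gamma)$. We use the following facts, see \cite[Theorems 6.7, 6.29 and 6.54(8)]{lueck}.
\begin{enumerate}
\item[(D1)] $\dim Mq = \tau(q)$ for every projection $q \in M$.
\item[(D2)] The dimension is additive in short exact sequences.
\item[(D3)] The dimension of a directed union of submodules is the supremum of their dimensions.
\item[(D4)] For a subgroup $\Lambda \subset \Gamma$, the functor $M \otimes_{L\Lambda} -$ is exact and preserves dimension. Thus $\dim H_i(\Lambda;M) = \beta_i^{(2)}(\Lambda)$.
\item[(D5)] $\beta_0^{(2)}(\Lambda)=0$ if $\Lambda$ is infinite.
\end{enumerate}
By (D1)--(D3), the dimension is subadditive on countable sums of submodules, and $\dim Mq\xi \leq \tau(q)$ for every projection $q$ and every element $\xi$ of a module.

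\subsection{Reduced modules}

Call an $M$-module $E$ \emph{reduced} if $\dim M\xi>0$ for all non-zero $\xi \in E$. In an arbitrary module $V$, the elements with $\dim M\xi=0$ form a submodule $V_0$ of dimension zero, by (D2) and (D3). By (D2), the module $V/V_0$ is reduced and has the same dimension as $V$. We call it the \emph{reduced quotient} of $V$.

\begin{lemma} \label{zero}
An element $\xi$ of a reduced module is zero in each of the following cases.
\begin{enumerate}
\item[(i)] $\xi$ is fixed by an infinite subgroup $\Lambda \subset \Gamma$.
\item[(ii)] $e_i\xi=0$ for all $i$, where $e_1,e_2,\dots \in M$ are mutually orthogonal projections with $\sum_i \tau(e_i)=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
In case (i), $M\xi$ is a quotient of $M \otimes_{\Z\Lambda} \Z = H_0(\Lambda;M)$, which has dimension zero by (D4) and (D5). In case (ii), $\xi = (1-e_1-\dots-e_m)\xi$ for every $m$, so that $\dim M\xi \leq 1 - \sum_{i \leq m} \tau(e_i) \to 0$.
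\end{proof}

\subsection{The universal cocycle}

For an infinite subgroup $G \subset \Gamma$ with augmentation ideal $I_G \subset \Z G$, put
$$D(G) = M \otimes_{\Z G} I_G, \qquad d(g) = 1 \otimes (g-1).$$
Then $d\colon G \to D(G)$ is a cocycle whose values generate $D(G)$. Tensoring the sequence $0 \to I_G \to \Z G \to \Z \to 0$ with $M$ yields the exact sequence
$$0 \to H_1(G;M) \to D(G) \to M \to H_0(G;M) \to 0,$$
and therefore
\begin{equation} \label{dimD}
\dim D(G) = 1+\bo(G).
\end{equation}

Given a submodule $S \subset D(G)$, let $c_S$ denote the cocycle obtained by composing $d$ with the map from $D(G)$ onto the reduced quotient of $D(G)/S$.

\begin{lemma} \label{count}
If $c_S=0$, then $1+\bo(G) = \dim S$.
\end{lemma}
\begin{proof}
The reduced quotient of $D(G)/S$ is generated by the values of $c_S$, so it is zero. Hence $\dim D(G)/S=0$, and the claim follows from (D2) and \eqref{dimD}.
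\end{proof}

\section{Results about weakly normal subgroups} \label{results}

\subsection{Chains of subgroups} \label{normality}

Following \cite{popa,pt}, an infinite subgroup $N \subset G$ is called \emph{$ws$-normal} if there is an ascending chain of subgroups $(N_\gamma)_{\gamma \leq \alpha}$, indexed by ordinals, such that $N_0=N$, $N_\alpha=G$, and
$$N_{<\gamma} = \bigcup_{\delta<\gamma} N_\delta$$
is $s$-normal in $N_\gamma$ whenever $0<\gamma \leq \alpha$. Replacing $s$-normal by $q$-normal gives the weaker notion of a \emph{$wq$-normal} subgroup.

\begin{lemma} \label{chain}
Let $H \subset G$ be a subgroup of infinite index which contains an infinite $ws$-normal subgroup $N$ of $G$. There is a subgroup $K$ with $N \subset K \subset G$, such that $[K:K \cap H]=\infty$ and $H \cap gHg^{-1}$ is infinite for all $g \in K$.
\end{lemma}
\begin{proof}
If $A \subset G$ is a subgroup with $[A:A \cap H]<\infty$, then $H \cap gHg^{-1}$ contains a finite index subgroup of $A \cap gAg^{-1}$. To verify the last condition for an element $g$, it is thus enough to find such an $A$ with $A \cap gAg^{-1}$ infinite.

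Let $\gamma$ be least with $[N_\gamma : N_\gamma \cap H]=\infty$; note that $\gamma>0$. If $[N_{<\gamma}:N_{<\gamma} \cap H]$ is finite, take $K=N_\gamma$ and $A=N_{<\gamma}$. Otherwise take $K=N_{<\gamma}$, and for $g \in K$ take $A=N_\delta$, where $\delta<\gamma$ is such that $g \in N_\delta$.
\end{proof}

\subsection{Cocycles which vanish on a subgroup}

Let $H \subset G \subset \Gamma$ be groups, let $M=L\Gamma$, and let $c$ be a cocycle of $G$ with values in a reduced $M$-module. For a projection $p \in M$ and $g \in G$ we write $p_g = gpg^{-1}$.

\begin{lemma} \label{key}
Suppose that $p$ commutes with $H$ and with $p_g$, and that $p\,c(h)=0$ for all $h \in H$. If $H \cap gHg^{-1}$ is infinite, then $p\,p_g\,c(g)=0$.
\end{lemma}
\begin{proof}
Let $k \in H \cap gHg^{-1}$ and write $kg=gh$ with $h \in H$. Applying $c$ gives $(k-1)c(g) = g\,c(h)-c(k)$. Since $k$ commutes with $p$ and with $p_g$, and $p_g g = gp$, we get
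$$(k-1)\,p\,p_g\,c(g) = p\,g\,p\,c(h) - p_g\,p\,c(k) = 0.$$
Now apply Lemma \ref{zero}(i).
\end{proof}

\begin{coro} \label{spread}
If $c$ vanishes on an infinite $wq$-normal subgroup $N \subset G$, then $c=0$.
\end{coro}
\begin{proof}
Suppose that $c$ vanishes on $N_{<\gamma}$. By Lemma \ref{key} with $p=1$, it vanishes on a generating set of $N_\gamma$, and hence on $N_\gamma$. The claim follows by induction on $\gamma$.
\end{proof}

\begin{theorem} \label{main1}
If $H$ is an infinite $wq$-normal subgroup of a countable group $G$, then $\bo(G) \leq \bo(H)$.
\end{theorem}
\begin{proof}
Take $\Gamma=G$, and let $S$ be the image of the natural map $D(H) \to D(G)$. The cocycle $c_S$ vanishes on $H$, so it is zero by Corollary \ref{spread}. By Lemma \ref{count},
\[1+\bo(G) = \dim S \leq \dim D(H) = 1+\bo(H). \qedhere\]
\end{proof}

\subsection{Subgroups of infinite index}

We come to the second part of the theorem. The statement in \cite{pt} is the case $N=H$.

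\begin{theorem} \label{main2}
Let $G$ be a countable group and let $H \subset G$ be a subgroup of infinite index which contains an infinite $ws$-normal subgroup $N$ of $G$. If $\bo(H)$ is finite, then $\bo(G)=0$.
\end{theorem}
\begin{proof}
Let $K$ be as in Lemma \ref{chain}, and choose $g_1,g_2,\dots \in K$ such that the cosets $g_iH$ are distinct. Fix $n \geq 2$ and set
$$\Gamma = \Big( \bigoplus_{G/H} \Z/n\Z \Big) \rtimes G, \qquad M=L\Gamma,$$
where $G$ permutes the summands. Let $t \in \Gamma$ generate the summand indexed by the coset $H$. Then $t$ commutes with $H$, and $gtg^{-1}$ generates the summand indexed by $gH$.

\vspace{0.1cm}

\emph{Step 1: The generators.}
The $n$ spectral projections $\frac1n \sum_{j=0}^{n-1} (\zeta t)^j$ of $t$, where $\zeta^n=1$, are mutually orthogonal, add up to $1$, have trace $1/n$ and commute with $H$. They split $D(H) = M \otimes_{\Z H} I_H$ into $n$ direct summands. By \eqref{dimD}, one of them, say $p$, satisfies
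$$\dim \left( Mp \otimes_{\Z H} I_H \right) \leq \frac{1+\bo(H)}{n}.$$
The conjugates $p_g$, $g \in G$, commute with each other. Hence
$$e_i = p_{g_i} \prod_{j<i} (1-p_{g_j}), \qquad i \geq 1,$$
are mutually orthogonal projections. The factors lie in the group algebras of distinct summands, so $\tau(e_i) = \frac1n (1-\frac1n)^{i-1}$ and $\sum_i \tau(e_i)=1$. Define
$$S = \sum_{h \in H} Mp\,d(h) + \sum_{i \geq 1} Me_i\,d(g_i) \ \subset\ D(G).$$
The first sum is the image of $Mp \otimes_{\Z H} I_H$, and the second has dimension at most $\sum_i \tau(e_i)$. Thus
\begin{equation} \label{dimS}
\dim S \leq \frac{1+\bo(H)}{n} + 1.
\end{equation}

\vspace{0.1cm}

\emph{Step 2: The cocycle $c=c_S$ is zero.}
By construction, $p\,c(h)=0$ for $h \in H$ and $e_i\,c(g_i)=0$ for $i \geq 1$. For $g,k \in K$, the cocycle identity and the relation $p_k g = g\,p_{g^{-1}k}$ give
\begin{equation} \label{diff}
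p_k \big( c(k)-c(g) \big) = g\,p_{g^{-1}k}\,c(g^{-1}k).
\end{equation}
Multiply by $p_g$. The right side becomes $g\,p\,p_{g^{-1}k}\,c(g^{-1}k)$, which is zero by Lemma \ref{key}, since $g^{-1}k \in K$. So
$$p_g\,p_k\,c(g) = p_g\,p_k\,c(k).$$
Taking $k=g_i$ and multiplying by $e_i \leq p_{g_i}$, we obtain $e_i\,p_g\,c(g) = p_g\,e_i\,c(g_i)=0$ for all $i$. By Lemma \ref{zero}(ii),
$$p_g\,c(g)=0 \quad \mbox{for all } g \in K.$$
This applies to $k$ and to $g^{-1}k$, so \eqref{diff} now reads $p_k\,c(g)=0$ for all $g,k \in K$. Taking $k=g_i$ again, we get $e_i\,c(g)=0$ for all $i$, and hence $c(g)=0$ by Lemma \ref{zero}(ii). Thus $c$ vanishes on $K$. As $K$ contains $N$, Corollary \ref{spread} shows that $c=0$.

\vspace{0.1cm}

Lemma \ref{count} and \eqref{dimS} now give $\bo(G) \leq (1+\bo(H))/n$. Since $n$ was arbitrary, $\bo(G)=0$.
\end{proof}

\section{An application to subnormal subgroups} \label{applications}

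For finitely generated $G$, the next statement is Hypothesis B in Hillman's work on $PD_3$-groups \cite{hillman}. S\'anchez-Peralta proved it for subnormal subgroups of depth at most $2$ and left the general case open, see \cite[Corollary 1.4]{sp}.

\begin{coro} \label{subnormal}
Let $G$ be a countable group and let $H \subset G$ be a finitely generated subgroup of infinite index. If $H$ contains an infinite subnormal subgroup of $G$, then $\bo(G)=0$.
\end{coro}
\begin{proof}
An infinite subnormal subgroup is $ws$-normal. If $h_1,\dots,h_r$ generate $H$, then $d(h_1),\dots,d(h_r)$ generate $D(H)$, so $\bo(H) \leq r-1$ by \eqref{dimD}. Hence Theorem \ref{main2} applies.
\end{proof}

\begin{remark}
One might try to deduce Corollary \ref{subnormal} by applying the theorem of \cite{pt} to $K \cap H \subset K$, for a suitable term $K$ of the subnormal series. The obstacle is that $\bo(K \cap H)$ may be infinite. This does not affect the proof above, where $K$ serves only to show that a cocycle vanishes, while dimensions are computed for $H$ and $G$.
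\end{remark}

\end{document}
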